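# A degree proof of Karasev's bound for the genus of configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karasev proved that the configuration space of $n$ points in a $d$-manifold has $\mathfrak S_n$-genus at least $(d-1)(n-D_p(n))+1$, where $D_p(n)$ is the sum of the digits of $n$ in a prime base $p$. We prove this for all $n$, $d$ and $p$ at once, using one explicit formula, Sard's theorem and the Brouwer degree. The proof needs no cell decomposition, cohomology, duality or obstruction theory. Two supplements recover the cohomological form of the theorem and Karasev's bounds for $p$-torus actions.

## 1. Introduction

Let $F(M,n)$ be the space of $n$-tuples of distinct points of $M$. The symmetric group $\mathfrak S_n$ acts freely on it by $(gx)_{g(i)}=x_i$. The *genus* of a free $G$-space is the least number of invariant open sets that cover it and each admit a $G$-map to $G$. All maps are continuous.

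**Main Theorem** (Karasev [K, Theorem 9]). *Let $M$ be a smooth manifold of dimension $d\ge2$. For every $n\geq 1$ and every prime $p$, the $\mathfrak S_n$-genus of $F(M,n)$ is at least*
$$(d-1)(n-D_p(n))+1 .$$

The equivariant Lusternik–Schnirelmann category is at least the genus, so it satisfies the same bound.

### Previous proofs

The case $d=2$ is due to Vassiliev [Va], building on Fuks [F]. For earlier results in higher dimensions, see Roth [R]. The core of the general theorem is the case $n=p^k$, and two routes to it are in use.

1. Karasev [K] uses the Fox–Neuwirth–Fuks cell decomposition of the one-point compactification of $F(\mathbb R^d,n)$. He combines its boundary coefficients with twisted Poincaré–Lefschetz duality to show that an Euler class is nonzero. Karasev, Hubard and Aronov [KHA] give a detailed version that avoids duality but keeps the cells and the twisted coefficients.

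2. Blagojević and Ziegler [BZ] construct a regular cell complex model of $F(\mathbb R^d,n)$, determine its top incidences, and apply equivariant obstruction theory. This is the simplest earlier argument I know that covers all prime powers. Blagojević, Lück and Ziegler [BLZ] apply it to the category. Akopyan, Avvakumov and Karasev [AAK] recast it as a count of zeros on a pseudomanifold modulo $p$.

A recent proof by Bredon cohomology [GK] covers prime $n$. In [K], general $n$ is deduced from prime powers by the Künneth formula and Schwarz's cohomological bound for the genus.

### What is new

The new contribution is the proof in Sections 2–4. It replaces the cell complexes by the explicit map
$$(y_1,\dots,y_n)\longmapsto\Big(y_i,\ \sum_{j<i}\kappa(y_i-y_j)\Big)_{i=1}^n ,$$
where $\kappa$ is a bump function. This map lifts arbitrary points of $\mathbb R^{d-1}$ to distinct points of $\mathbb R^d$. It reduces the theorem to counting the zeros of a self-map of a vector space. The only sign computation is $\det(gXg^{-1})=\det X$, and no reduction to prime powers is needed. To my knowledge this argument has not appeared before.

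Three ideas are inherited:

- The divisibility of shuffle numbers by $p$ is the arithmetic input of [F, Va, K, BZ].
- The projection forgetting the last coordinate is the test map of [K, KHA].
- Counting zeros while deforming to a test map follows Bárány's proof of the Borsuk–Ulam theorem; see [M, §2.2] and [AAK].

Sections 5 and 6 are not needed for the Main Theorem. Section 5 obtains the nonvanishing of the Euler class from the same formula. Section 6 reproves the other two genus bounds of [K], improves one of them, and answers a question asked there.

## 2. The lifting map

Put $m=D_p(n)$ and write $n=n_1+\dots+n_m$, where each $n_a$ is a power of $p$, possibly $1$. Split $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_m$ of these sizes, called *blocks*. Let $G\le \mathfrak S_n$ be the group of permutations preserving each block. Put $F=F(\mathbb R^d,n)$ and
$$V=\Big\{y\in(\mathbb R^{d-1})^n:\ \sum_{i\in I_a}y_i=0\text{ for all }a\Big\},\qquad N=\dim V=(d-1)(n-m).$$
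The group $G$ acts orthogonally on $V$ by permuting the points. The theorem is trivial when $N=0$, so assume $N>0$.

Fix a smooth function $\kappa:\mathbb R^{d-1}\to[0,1]$ with $\kappa(0)=1$ and $\kappa(u)=0$ for $|u|\ge1$. Define $s:V\to(\mathbb R^d)^n$ by
$$s(y)_i=(y_i,t_i(y)),\qquad t_i(y)=\sum_{j<i}\kappa(y_i-y_j).$$
Let $\pi:F\to V$ be the $G$-map that forgets the last coordinate of each point and then subtracts the mean of each block.

Given $y\in V$, join $i$ and $j$ by an edge if $|y_i-y_j|\le1$. Call the connected components of this graph the *clusters* of $y$. Put
$$T(y)=\{g\in G:\ g\text{ is increasing on each cluster of }y\},\qquad [y]=\{gy:\ g\in T(y)\}.$$

**Lemma 1.**

(a) *For every $y\in V$, we have $s(y)\in F$ and $\pi(s(y))=y$.*

(b) *If $g\in T(y)$, then $s(gz)=g\,s(z)$ for all $z$ in a neighbourhood of $y$.*

(c) *The sets $[y]$ partition $V$, and $[y]$ has $|T(y)|$ elements.*

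(d) *If $|y|\ge n^2$, then $p$ divides $|T(y)|$.*

*Proof.* (a) If $i<k$ and $y_i=y_k$, then
$$t_k(y)-t_i(y)=\sum_{i\le j<k}\kappa(y_i-y_j)\ge\kappa(0)=1.$$
So the points of $s(y)$ are distinct. The second assertion is immediate.

(b) We have
$$t_{g(i)}(gz)=\sum_{j:\ g(j)<g(i)}\kappa(z_i-z_j).$$
For $z$ near $y$, the term $\kappa(z_i-z_j)$ vanishes unless $i$ and $j$ lie in the same cluster of $y$. In that case $g(j)<g(i)$ if and only if $j<i$. Hence $t_{g(i)}(gz)=t_i(z)$.

(c) The clusters of $gy$ are the sets $g(C)$, where $C$ is a cluster of $y$. If $g\in T(y)$, then a permutation $g'$ is increasing on $g(C)$ if and only if $g'g$ is increasing on $C$. Thus $T(gy)\,g=T(y)$, and so $[gy]=[y]$. Since also $y\in[y]$, these sets partition $V$.

The points $gy$ with $g\in T(y)$ are distinct, because $s(gy)=g\,s(y)$ and $G$ acts freely on $F$.

(d) The blocks are intervals, so $g\in G$ is increasing on $C$ exactly when it is increasing on every $C\cap I_a$. An element of $T(y)$ is therefore specified by partitioning each $I_a$ into the images $g(C\cap I_a)$. This gives
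$$|T(y)|=\prod_{a=1}^m\frac{n_a!}{\prod_C|C\cap I_a|!}.$$

Suppose each block lies in a single cluster. Then $|y_i-y_j|\le n-1$ within each block. Each block has mean zero, so $|y_i|\le n-1$ for all $i$, and $|y|<n^2$.

Hence, if $|y|\ge n^2$, some block $I_a$ meets at least two clusters. Its factor in the product is divisible by $p$, because $n_a$ is a power of $p$ and therefore
$$(X_1+\dots+X_c)^{n_a}\equiv X_1^{n_a}+\dots+X_c^{n_a}\pmod p. \qquad\square$$

## 3. Counting zeros

We need a routine general position statement.

**Lemma 2.** *Let $h:F\to V$ be a $G$-map, let $B\subset V$ be compact, and let $\varepsilon>0$. There is a polynomial $G$-map $P:(\mathbb R^d)^n\to V$ such that $|P\circ s-h\circ s|<\varepsilon$ on $B$ and $0$ is a regular value of $P\circ s$.*

*Proof.* Approximate $h$ on the compact set $G\cdot s(B)$ by a polynomial map, and average over $G$. This shows that the inequality holds on a nonempty open subset of the space $E$ of polynomial $G$-maps of degree at most $b$, for some $b\ge|G|$.

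Evaluation $E\to V$ at any $x\in F$ is onto. Indeed, the orbit of $x$ is free, so some product $Q$ of $|G|-1$ affine functions equals $1$ at $x$ and vanishes on the rest of the orbit. For $v\in V$, the map $z\mapsto\sum_gQ(g^{-1}z)\,gv$ lies in $E$ and sends $x$ to $v$.

Thus $(P,y)\mapsto P(s(y))$ is a submersion $E\times V\to V$. By the parametric form of Sard's theorem [GP, Ch. 2, §3], $0$ is a regular value of $P\circ s$ for almost every $P\in E$. $\square$

**Theorem A.** *Every $G$-map $f:F\to V$ has a zero.*

For $n=p^k$ this is the Borsuk–Ulam theorem for configuration spaces, on which the convex equipartition theorems of [KHA, BZ] rest.

*Proof.* Suppose $f$ has no zero. Put $R=n^2$ and $B=\{y\in V:|y|\le R+1\}$. Choose a continuous function $\lambda:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,R]$ and to $1$ on $[R+1,\infty)$. Define a $G$-map $h:F\to V$ by
$$h(x)=\big(1-\lambda(|\pi(x)|)\big)f(x)+\lambda(|\pi(x)|)\,\pi(x).$$
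By Lemma 1(a), $h\circ s$ has no zero with $|y|\le R$, and it is the identity on $\partial B$.

Take $P$ from Lemma 2 and put $\varphi=P\circ s$. For small $\varepsilon$, the map $\varphi$ still has no zero with $|y|\le R$, and $|\varphi(y)-y|<|y|$ on $\partial B$. The straight-line homotopy from $\varphi$ to the identity then has no zero on $\partial B$. So $\varphi$ has Brouwer degree one:
$$\sum_{y\in B,\ \varphi(y)=0}\operatorname{sign}\det D\varphi(y)=1. \tag{1}$$

Let $y\in B$ be a zero and let $g\in T(y)$. By Lemma 1(b) and the equivariance of $P$, we have $\varphi(gz)=g\varphi(z)$ for $z$ near $y$. Hence $gy\in B$ is also a zero, and
$$D\varphi(gy)=g\,D\varphi(y)\,g^{-1}.$$
So all points of $[y]$ are zeros of the same sign. These classes partition the zeros by Lemma 1(c). Each has size divisible by $p$ by Lemma 1(d), since $|y|>R$. Thus $p$ divides the left side of (1), a contradiction. $\square$

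## 4. Proof of the Main Theorem

Suppose the genus of $F(M,n)$ is at most $N$. A chart $\mathbb R^d\subset M$ gives $F\subset F(M,n)$. So $F$ is covered by invariant open sets $U_1,\dots,U_N$ that map equivariantly to $\mathfrak S_n$. As a left $G$-set, $\mathfrak S_n$ is a disjoint union of copies of $G$. We therefore obtain $G$-maps $\gamma_i:U_i\to G$.

Choose $v_1,\dots,v_N\in V$ such that $g_1v_1,\dots,g_Nv_N$ are linearly independent for all $g_1,\dots,g_N\in G$. This can be done one vector at a time, since each new vector need only avoid finitely many proper subspaces.

Take a partition of unity subordinate to $(U_i)$ and average it over $G$ to get an invariant one, $(\rho_i)$. Then
$$f(x)=\sum_{i:\ x\in U_i}\rho_i(x)\,\gamma_i(x)\,v_i$$
is a $G$-map $F\to V$. It has no zero, by linear independence. This contradicts Theorem A.

Hence the genus is at least $N+1=(d-1)(n-D_p(n))+1$. $\blacksquare$

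## 5. Supplement: the Euler class

Let $L$ be $\mathbb F_p$ with $g\in G$ acting by $\det(g|_V)$.

**Theorem B.** *The Euler class $e\in H^N(F/G;L)$ of the bundle $F\times_GV\to F/G$ is nonzero.*

This class is pulled back from $BG$. For $n=p^k$ we have $G=\mathfrak S_n$ and $\det(g|_V)=\operatorname{sign}(g)^{d-1}$. So Theorem B gives the lower bound on the cohomological index in [K, Lemma 6].

*Proof.* Let $B\subset V$ be the polytope on which all coordinates have absolute value at most $2n^2$. Subdivide it barycentrically until the mesh is at most $1/2$. The vertices of each simplex have a natural order, which $G$ preserves, so we may regard the simplices as singular simplices. Let $c$ be the fundamental chain, and write $\partial c=\sum_\sigma\epsilon_\sigma\sigma$. Then $\epsilon_{g\sigma}=\det(g|_V)\,\epsilon_\sigma$.

For a simplex $\sigma$ of $\partial c$, define clusters and $T(\sigma)$ as in Section 2, joining $i$ and $j$ if $|y_i-y_j|\le1$ for *some* $y\in\sigma$. Joined points are at distance at most $2$ throughout $\sigma$, while $|y|\ge2n^2$ on $\sigma$. The proof of Lemma 1 therefore applies and gives two facts:

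- For $g\in T(\sigma)$, we have $s\circ(g\sigma)=g(s\circ\sigma)$.
- The sets $T(\sigma)\sigma$ partition the simplices of $\partial c$ into classes of size divisible by $p$.

In the chain complex $C_*(F)\otimes_GL$ we have $g\tau=\det(g|_V)\,\tau$. So all members of a class contribute equally to $s_\#\partial c$. Hence $s_\#c$ is a cycle in this complex.

Pulling back a Thom cocycle along the section defined by $\pi$ gives a cocycle $\theta$ representing $e$. If we forget the action, $\theta$ represents $\pi^*u\in H^N(F,F\setminus\pi^{-1}(0);\mathbb F_p)$, where $u$ is the orientation class of $(V,V\setminus0)$. Since $\pi\circ s=\mathrm{id}$, we get $\theta(s_\#c)=u(c)=1$. Thus $e\ne0$. $\square$

## 6. Supplement: the bounds for $p$-tori

Let $A=(\mathbb Z/p)^k$ and $q=p^k$, and let $A$ act on $M^A$ by translating the indices. For $2\le w\le q$, let $F_w(M)\subset M^A$ consist of the tuples in which no $w$ points coincide.

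Let $g_A(X)$ be the least number of invariant open sets that cover $X$ and each admit an $A$-map to $D=\bigsqcup_{H\ne A}A/H$. Any finite $A$-set without fixed points maps to $D$. By a partition of unity, a cover by $\ell$ such sets gives an $A$-map to the $\ell$-fold join $D^{*\ell}$.

**Theorem C.** *Let $M$ be a smooth manifold of dimension $d\ge1$.*

(i) *If $M$ is closed, and oriented when $p>2$, then $g_A(F_q(M))\ge d(q-1)+1$.*

(ii) *If $r$ is the least power of $p$ with $r\ge w$, then*
$$g_A(F_w(M))\ge(d-1)(q-q/r)+w-1.$$

(iii) *For pairwise distinct points in Euclidean space, $g_A(F_2(\mathbb R^d))=(d-1)(q-q/p)+1$.*

Part (i) is [K, Theorem 6].

Part (ii) implies [K, Theorem 7], because the space defined there by constraints of size at least $w$ contains $F_w(M)$. That theorem has $q/p$ in place of $q/r$, so (ii) is stronger when $w>p$ and $d\ge2$. For $M=\mathbb R^d$ and $w>q/p$, part (ii) meets the upper bound $(d-1)(q-1)+w-1$ of Karasev and Volovikov [KV]. They proved equality for $w>q/2$, and our proof extends their covering method.

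Part (iii) shows that for $k,d\ge2$ the $\mathfrak S_q$-genus in the Main Theorem cannot be replaced by $g_A$. This answers the question following [K, Theorem 9].

Let $W\subset\mathbb R^A$ be the subspace of vectors with sum zero. Put $\ell=d(q-1)$, let $S$ be the unit sphere of $W^d\subset(\mathbb R^d)^A$, and put $J=D^{*\ell}$. We use two standard facts (compare [Vo, KV]) and include their proofs. Coefficients are $\mathbb F_p$.

**Fact 1.** *Every $A$-map $\psi:S\to J$ is nonzero on $\tilde H^{\ell-1}$. In particular, $g_A(S)\ge\ell$.*

*Proof.* For $Y=S$ or $Y=J$, the reduced cohomology of $Y$ is concentrated in degree $\ell-1$. The pair $(\operatorname{cone}Y,Y)$ therefore gives a natural exact sequence in Borel cohomology,
$$H^{i-\ell}(A;\tilde H^{\ell-1}(Y))\to H^i(A)\to H_A^i(Y).$$
If $\psi^*=0$, naturality shows that $H^*(A)\to H_A^*(J)$ is injective.

Every proper subgroup of $A$ fixes a nonzero vector of $W$, so the Euler class $e(W)$ vanishes on $D$. Since $J$ is covered by $\ell$ invariant open sets mapping to $D$, the class $e(W)^\ell$ vanishes on $J$. But $e(W)$ is a product of nonzero linear forms in the polynomial part of $H^*(A)$, so $e(W)^\ell\ne0$. This contradicts injectivity.

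Finally, $g_A(S)<\ell$ would give a map $\psi$ factoring through the $(\ell-2)$-dimensional complex $D^{*(\ell-1)}$. $\square$

**Fact 2.** *Let $K$ be an invariant finite union of great subspheres in a representation sphere without fixed points. Then $K$ has an invariant open neighbourhood $U$ with $g_A(U)\le\dim K+1$.*

*Proof.* Take an invariant triangulation with $K$ as a subcomplex, and subdivide it barycentrically. For each $i\le\dim K$, the open stars of the barycentres of the $i$-simplices of $K$ are disjoint. The group $A$ permutes these stars and fixes none, so their union maps to $D$. These $\dim K+1$ unions cover $K$. $\square$

*Proof of Theorem C.* Fix a chart $\mathbb R^d\subset M$, so that $S\subset F_q(M)$.

(i) By Fact 1, it suffices to show that $S$ is null-homologous in $F_q(M)$. The homotopy $(x_a)_a\mapsto(x_a-\tau x_0)_a$, for $0\le\tau\le1$, stays in $F_q(M)$. It moves $S$ to an ellipsoid in the slice $\{x\in M^A:x_0=0\}\cong M^{q-1}$. This slice is a closed $\mathbb F_p$-oriented $\ell$-manifold, and it meets the diagonal only at the centre of the ellipsoid. The part of the slice outside the ellipsoid is the required null-homology.

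(ii) We cover $S$ by three kinds of sets. The first is $S\cap F_w(M)$.

The second is a neighbourhood of the set $K\subset S$ of tuples with at most $q/r$ distinct points. Since $\dim K=d(q/r-1)-1$, Fact 2 covers $K$ by $d(q/r-1)$ open sets mapping to $D$.

For every remaining $x\in S$, the partition of $A$ into classes of coinciding points has a part of size at least $w$. Its number $j$ of parts satisfies $q/r<j\le q-w+1$. There are $q-w+1-q/r$ such values of $j$. This count is nonnegative because $w+q/r\le r+q/r\le q+1$.

For each such partition $\alpha$, let $O_\alpha\subset S$ be the open set where every distance within a part is smaller than every distance between different parts. These sets cover the remaining points. If $x\in O_\alpha\cap O_\beta$, then each of $\alpha$ and $\beta$ is the relation $|x_a-x_b|\le\delta$ for some $\delta$, so one refines the other. Hence, for fixed $j$, the sets $O_\alpha$ are disjoint.

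An $A$-invariant partition consists of the cosets of a subgroup. If its parts have size at least $w$, it has at most $q/r$ parts. So none of our partitions is invariant, and for each $j$ the union of the $O_\alpha$ maps to $D$.

Fact 1 now gives
$$d(q-1)\le g_A(F_w(M))+d(q/r-1)+(q-w+1-q/r),$$
which rearranges to (ii).

(iii) The lower bound is (ii). For the upper bound, fix a subgroup $H\le A$ of order $p$, and write $x_a=(y_a,t_a)\in\mathbb R^{d-1}\times\mathbb R$. Subtracting from $y$ its mean on each coset of $H$ gives an $A$-map to a representation of dimension $(d-1)(q-q/p)$ with no nonzero fixed vector. By Fact 2, the set where this map is nonzero has $g_A\le(d-1)(q-q/p)$.

The rest of $F_2(\mathbb R^d)$ lies in the invariant open set where $t$ is injective on each coset. On that set, choose from each coset the index with the largest $t_a$. This is an $A$-map to the finite set of transversals of $H$, which has no fixed point. So one more open set suffices. $\square$
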